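\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{A Short Proof of Multiple Robustness for Dose-Response Estimation
with a Right-Censored Treatment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits the estimator of the average dose-response function that
Wu and Cui (2026) proposed for a right-censored treatment duration. Their main
result is that it is consistent when any two of three nuisance functions are
correct, with an explicit rate and a normal limit under cross-fitting. We give a
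short, self-contained proof that treats the estimator as a local polynomial fit
with respect to one signed measure. A single calculation of means, a variance
bound, and Taylor's theorem cover all patterns of misspecification at once. The
rate and the pointwise and joint limits of the debiased estimator follow from
the same expansion. No assumption is strengthened, and the conclusion improves:
the product of the censoring and treatment density errors can be deleted from
the rates and from the conditions for normality.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The benefit of a treatment often depends on how long it is given. The average
dose-response function (ADRF) records, for each duration, the mean outcome that
would result if everyone were treated for that long. When follow-up stops during
treatment, however, the duration is known only to exceed the follow-up time, and
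the final outcome is missing. A local smoother then has neither a weight nor a
response for that individual.

For uncensored treatments, \citet{kennedy2017} smooth a doubly robust
pseudo-outcome, and \citet{bonvini2022} extend the analysis to more general
smoothers. \citet{takatsu2025} remove the leading smoothing bias by the method
of \citet{calonico2018}. For censored data, augmented inverse probability
weighting goes back to \citet{robins1992}. \citet{rubin2007} use it to transform
a censored response, and \citet{sandqvist2024} gives a product formula for the
bias of such transformations.

\citet{wucui2026} combine these methods for a censored treatment. They prove
triple robustness, a convergence rate, and asymptotic normality (their
Theorems~3.2--3.4), and extend the last two to a debiased estimator (their
Theorems~4.1--4.3). Theirs is the only earlier proof we know of. It derives
moment identities by cases, according to which nuisance functions are correct.
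It then splits the local linear score, the local quadratic score, and the bias
vector each into oracle, empirical process, and drift terms. The drifts are
controlled through the total variation of kernel-weighted tail integrals, and
that argument is applied again to the design matrices.

Our starting point is that all these quantities are integrals against the same
design measure and residual measure, and that neither measure involves the
kernel. We compute their mean densities once, before any smoothing. Several
ingredients are borrowed. \citet{wang2024} treat censoring augmentation as a
linear operator acting on both responses and weights. The exchange of integrals
that reveals the measure appears in \citet[Lemma~C.1]{wucui2026}, where it serves
to bound covering numbers. Integration by parts against the ratio of censoring
survival functions, and the boundedness of the augmentation term, also come from
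their paper. Conditioning on the training folds is standard
\citep{chernozhukov2018}. So is the reproduction of polynomials by local fits
\citep{fan1996}, which \citet{ham2026} use for a related debiased estimator.

The paper makes three contributions. First, it proves Theorems~3.2--3.4 of
\citet{wucui2026} without the case distinctions, the total variation estimates
for tail integrals, or separate treatment of scores and matrices. Second, it
obtains their Theorems~4.1--4.3 by subtracting two instances of one expansion.
Third, it shows that only two of their three products of nuisance errors are
needed. None of their results is assumed.

Section~\ref{sec:setup} fixes the model. Sections~\ref{sec:mr}
and~\ref{sec:db} state the results for the two estimators, and
Section~\ref{sec:discussion} comments on their scope. The Appendix contains all
proofs.

\section{Setup}
\label{sec:setup}

An individual has covariates $X\in\mathcal X$, a treatment duration $A\in[0,T]$,
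an outcome $Y$, and a censoring time $C\ge0$. Given $X$, the times $A$ and $C$
have densities $f_A,f_C$ and survival functions $S_A,S_C$. The sample consists of
$n$ independent copies of
\[
O=(X,U,\Delta,\Delta Y),\qquad U=\min(A,C),\qquad \Delta=\mathbf 1(A\le C).
\]
Let $E_X$ integrate over the law of $X$, with any fitted functions held fixed.
Put $\mu(x,t)=E(Y\mid X=x,A=t)$ and $p_A(t)=E_X\{f_A(t\mid X)\}$.

\begin{assumption}[Identification]
\label{ass:id}
The ADRF is $\theta(t)=E_X\{\mu(X,t)\}$.
\end{assumption}

\begin{assumption}[Conditionally independent censoring]
\label{ass:cens}
$C\perp\!\!\!\perp(A,Y)\mid X$.
\end{assumption}

Both assumptions are in force throughout. The first is the usual adjustment
formula \citep{gill2001}. It is the only way in which the consistency and
unconfoundedness assumptions of \citet{wucui2026} enter their theorems. We
estimate $\theta(a)$ at a fixed point $0<a<\tau<T$, and $I\subset(0,\tau)$
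denotes a fixed neighborhood of $a$.

\section{Multiply Robust Estimation}
\label{sec:mr}

\subsection{Multiply Robust Estimator}

Let $\tilde\eta=(\tilde S_C,\tilde f_A,\tilde\mu,\tilde m,\tilde p_A)$ be working
versions of $(S_C,f_A,\mu,\theta,p_A)$. Write
$\tilde S_A(t\mid x)=\int_t^T\tilde f_A(s\mid x)\,ds$,
$\tilde\lambda_C=-\partial_t\log\tilde S_C$, and
\[
d\tilde M_C(t)=d\mathbf 1(U\le t,\Delta=0)
-\mathbf 1(U\ge t)\,\tilde\lambda_C(t\mid X)\,dt .
\]
For a bounded function $\phi$ vanishing outside $I$, one observation contributes
\begin{align*}
\Gamma_D(\phi;\tilde\eta)&=\frac{\Delta\phi(U)}{\tilde S_C(U\mid X)}
+\int_0^\tau\left\{\int_t^\tau\phi(s)
\frac{\tilde f_A(s\mid X)}{\tilde S_A(t\mid X)}\,ds\right\}
\frac{d\tilde M_C(t)}{\tilde S_C(t\mid X)},\\
\Gamma_N(\phi;\tilde\eta)&=\Gamma_D(\phi\tilde m;\tilde\eta)
+\frac{\Delta\phi(U)}{\tilde S_C(U\mid X)}\,
\frac{Y-\tilde\mu(X,U)}{\tilde f_A(U\mid X)}\,\tilde p_A(U)
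\end{align*}
to the design and to the response. Vector and matrix arguments are treated
entrywise.

Split the sample into a fixed number $J$ of equal folds. Let $\mathbb P_{n,k}$
average over fold $k$, and let all five components of $\hat\eta_{-k}$ be fitted
without that fold. Define
\[
\hat D(\phi)=\frac1J\sum_{k=1}^J\mathbb P_{n,k}\Gamma_D(\phi;\hat\eta_{-k}),
\qquad
\hat N(\phi)=\frac1J\sum_{k=1}^J\mathbb P_{n,k}\Gamma_N(\phi;\hat\eta_{-k}).
\]
For a function $g$ and a bandwidth $\ell$, put
$[g]_\ell(t)=\ell^{-1}g\{(t-a)/\ell\}$. Let $z_j(u)=(1,u,\ldots,u^j)^\top$, and
let $e_i$ be the $i$th coordinate vector. With kernel $K$ and bandwidth $h$, the
estimator of \citet{wucui2026} is
\begin{equation}
\label{eq:mr}
\hat\theta_h(a)=e_1^\top\hat D_1^{-1}\hat N_1,\qquad
\hat D_1=\hat D([Kz_1z_1^\top]_h),\qquad \hat N_1=\hat N([Kz_1]_h).
\end{equation}
An estimator that calls for the inverse of a singular matrix is set to zero.

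Let $I_n=[a-h,a+h]$. With suprema also taken over $x\in\mathcal X$, the errors of
a working tuple are
\begin{gather*}
\delta_C=\sup_{[0,\tau]}|\tilde S_C-S_C|,\qquad
\delta_A=\sup_{[0,T]}|\tilde f_A-f_A|,\qquad
\delta_\mu=\sup_{I_n}|\tilde\mu-\mu|,\\
\delta_0=\sup_{t\in I_n}\bigl\{|\tilde m(t)-E_X\tilde\mu(X,t)|
+|\tilde p_A(t)-E_X\tilde f_A(t\mid X)|\bigr\}.
\end{gather*}
Fix $0<c<M<\infty$. We call $\tilde\eta$ \emph{admissible} if three requirements
hold for every $x$: $\tilde f_A(\cdot\mid x)$ is a density on $[0,T]$ with values
in $[c,M]$; $\tilde S_C(\cdot\mid x)$ starts at one and is absolutely continuous,
nonincreasing, and at least $c$ on $[0,\tau]$; and $|\tilde\mu(x,\cdot)|\le M$ on
$I$. Let $\bar\eta$ be a fixed tuple with $\bar m=E_X\bar\mu$ and
$\bar p_A=E_X\bar f_A$. We use the following conditions.

\begin{enumerate}[label=(\alph*),leftmargin=*,series=conditions]
\item\label{c:bounds}\textit{Bounds.} The true tuple and $\bar\eta$ are
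admissible, as is each $\hat\eta_{-k}$ with probability tending to one. Also
$E(Y^2\mid X=x,A=t)\le M$ for $t\in I$.
\item\label{c:limits}\textit{Limits and correctness.} In each fold, the fitted
$S_C,f_A,\mu$ converge in probability to $\bar S_C,\bar f_A,\bar\mu$, uniformly in
$x$ and over $[0,\tau]$, $[0,T]$, $I$, respectively. At least two of these three
limits are the true functions.
\item\label{c:marg}\textit{Marginalization.} In each fold,
$\delta_0=O_p(n^{-1/2})$.
\item\label{c:kernel}\textit{Kernel, continuity, and bandwidth.} $K$ is a
symmetric, continuous density that vanishes outside $[-1,1]$; $\theta$ and $p_A$
are continuous at $a$; and $h$ is deterministic with $h\to0$ and $nh\to\infty$.
\end{enumerate}

\begin{theorem}[Triple Robustness]
\label{thm:triple}
Under conditions~\ref{c:bounds}--\ref{c:kernel},
$\hat\theta_h(a)\xrightarrow{p}\theta(a)$.
\end{theorem}

Theorem~3.2 of \citet{wucui2026} concerns fixed working functions. It is the
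case $J=1$, $\hat\eta_{-1}=\bar\eta$, in which $\delta_0=0$ and the convergence in
condition~\ref{c:limits} is automatic.

\subsection{Convergence Rate and Asymptotic Normality}

Let $q_n,r_n,s_n$ be deterministic sequences, not necessarily tending to zero,
such that $\delta_C=O_p(q_n)$, $\delta_A=O_p(r_n)$, and $\delta_\mu=O_p(s_n)$ in
each fold. Put $\nu_j=\int u^jK(u)\,du$ and
\begin{gather*}
\varepsilon_n=s_n(q_n+r_n),\\
v(t)=E\left[\frac{S_C(t\mid X)}{\bar S_C(t\mid X)^2}
\left\{\frac{Y-\bar\mu(X,t)}{\bar f_A(t\mid X)}\bar p_A(t)
+\bar m(t)-\theta(t)\right\}^2\,\middle|\,A=t\right].
\end{gather*}
The normal limits require two further conditions.

\begin{enumerate}[resume*=conditions]
\item\label{c:rates}\textit{Rates.} $nh^5=O(1)$ and
$\varepsilon_n=o\{(nh)^{-1/2}\}$.
\item\label{c:moments}\textit{Variance and moments.} $v$ is continuous at $a$, and
$\sup_{t\in I}E(|Y|^{2+\gamma}\mid A=t)<\infty$ for some $\gamma>0$.
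\end{enumerate}

\begin{theorem}[Convergence Rate and Asymptotic Normality]
\label{thm:main}
Suppose that conditions~\ref{c:bounds}--\ref{c:kernel} hold and that $\theta$ is
twice differentiable at $a$. Then
\[
|\hat\theta_h(a)-\theta(a)|=O_p\{(nh)^{-1/2}+h^2+\varepsilon_n\}.
\]
If conditions~\ref{c:rates} and~\ref{c:moments} also hold, then
\[
\sqrt{nh}\left\{\hat\theta_h(a)-\theta(a)-\tfrac12h^2\nu_2\theta''(a)\right\}
\xrightarrow{d}\mathcal N\left\{0,\frac{v(a)}{p_A(a)}\int K^2\right\}.
\]
\end{theorem}

This contains Theorems~3.3 and~3.4 of \citet{wucui2026}. Their conditions imply
ours, after enlarging $M$ if necessary, and they have $\varepsilon_n+q_nr_n$
wherever we have $\varepsilon_n$. To see the difference, let $h\asymp n^{-1/5}$
and $s_n=n^{-1/2}$. Their normal limit requires $q_nr_n=o(n^{-2/5})$, whereas
ours allows $S_C$ or $f_A$ to be estimated consistently at an arbitrarily slow
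rate.

\section{Debiased Multiply Robust Method}
\label{sec:db}

\subsection{Debiased Multiply Robust Estimator}

Take a second bandwidth $b$, and define
\[
\hat D_2=\hat D([Kz_2z_2^\top]_b),\quad \hat N_2=\hat N([Kz_2]_b),\quad
\hat B=\hat D([u^2Kz_1]_h),\quad \hat\nu=e_1^\top\hat D_1^{-1}\hat B .
\]
\citet{wucui2026} estimate the curvature by a local quadratic fit and correct
\eqref{eq:mr} accordingly:
\[
\hat\theta''(a)=2b^{-2}e_3^\top\hat D_2^{-1}\hat N_2,\qquad
\hat\theta_{\mathrm{DB}}(a)=\hat\theta_h(a)-\tfrac12h^2\hat\nu\,\hat\theta''(a).
\]

\subsection{Pointwise and Joint Asymptotic Properties}

For this estimator the window is $I_n=\{t:|t-a|\le\max(h,b)\}$. The errors
$\delta_\mu,\delta_0$, and hence $s_n$, $\varepsilon_n$, and
condition~\ref{c:marg}, refer to this window. Put
\[
L(u)=\frac{u^2-\nu_2}{\nu_4-\nu_2^2}K(u).
\]

\begin{theorem}[Rate and Normality of the Debiased Estimator]
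\label{thm:db}
Suppose that conditions~\ref{c:bounds}--\ref{c:kernel} hold, that $\theta$ is
twice differentiable at $a$, and that $b$ is deterministic with $b\to0$ and
$h/b\to\kappa\in[0,\infty)$. Then
\[
|\hat\theta_{\mathrm{DB}}(a)-\theta(a)|\le O_p\{(nh)^{-1/2}+\varepsilon_n\}+o(h^2).
\]
If conditions~\ref{c:rates} and~\ref{c:moments} also hold, then
\[
\sqrt{nh}\{\hat\theta_{\mathrm{DB}}(a)-\theta(a)\}\xrightarrow{d}
\mathcal N\left[0,\frac{v(a)}{p_A(a)}
\int\{K(u)-\nu_2\kappa^3L(\kappa u)\}^2\,du\right].
\]
If these assumptions hold at finitely many distinct points, with common $h$ and
$b$, the convergence is joint and the limits are independent.
\end{theorem}

This contains Theorems~4.1--4.3 of \citet{wucui2026}, again without $q_nr_n$.
Their additional term $h^2/\sqrt{nb^5}$ is $O\{(nh)^{-1/2}\}$.

\section{Discussion}
\label{sec:discussion}

The proof separates two roles of the nuisance functions. The products
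$\delta_\mu\delta_C$ and $\delta_\mu\delta_A$ bias the residuals, so they appear in
the rate. The product $\delta_C\delta_A$ only distorts the design. A local
polynomial fit reproduces polynomials under any nonsingular design, even a signed
one, so this product need only tend to zero.

\citet{wucui2026} also derive an efficient influence function for an auxiliary
functional, a variance estimator, and, under further conditions, simultaneous
confidence bands. Those are separate results, which we neither use nor reprove.

\appendix
\section*{Appendix}

Let $P$ integrate over a new observation, with fitted functions held fixed, and
let $\mathbb P_n$ be the full sample average. Constants hidden by $\lesssim$ do
not depend on $n$, the observation, or the working tuple. Take $n$ large enough
that $I_n\subset I$.

If $\hat\eta_{-k}$ is not admissible or has $\delta_0>1$, replace it by
$\bar\eta$. This uses only the training sample and changes nothing with
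probability tending to one. Thus every tuple below is admissible with
$\delta_0\le1$. In particular, the four errors are bounded, and so are
$\tilde m,\tilde p_A,\theta$ on $I_n$. Test functions $\phi$ are bounded,
measurable, and zero outside $I_n$.

\section{Multiply Robust Estimation}

\subsection{The Design and Residual Measures}

Define the residual contribution
$\Gamma_R(\phi)=\Gamma_N(\phi)-\Gamma_D(\phi\theta)$, and put
\begin{align*}
\tilde V(s)&=\tilde f_A(s\mid X)\int_0^s
\frac{d\tilde M_C(t)}{\tilde S_A(t\mid X)\tilde S_C(t\mid X)},\\
\tilde W&=\frac{\Delta}{\tilde S_C(U\mid X)}
\left\{\frac{Y-\tilde\mu(X,U)}{\tilde f_A(U\mid X)}\tilde p_A(U)
+\tilde m(U)-\theta(U)\right\}.
\end{align*}
On $[0,\tau]$ we have $\tilde S_A\ge c(T-\tau)$ and $\tilde S_C\ge c$. The process
$\tilde M_C$ has at most one jump, of size one, and
$\int_0^\tau\tilde\lambda_C\le\log(1/c)$. Hence $|\tilde V|\lesssim1$ on
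$[0,\tau]$, and Fubini's theorem gives
\begin{equation}
\label{eq:measure}
\Gamma_D(\phi)=\frac{\Delta\phi(U)}{\tilde S_C(U\mid X)}+\int\phi\tilde V,
\qquad
\Gamma_R(\phi)=\phi(U)\tilde W+\int\phi\,(\tilde m-\theta)\tilde V .
\end{equation}
Each is a signed measure consisting of an atom at $U$ and a bounded density.

\begin{lemma}[Means]
\label{lem:mean}
For every fixed tuple $\tilde\eta$,
\[
\left|P\Gamma_D(\phi)-\int\phi p_A\right|\lesssim\delta_C\delta_A\int|\phi|,
\qquad
|P\Gamma_R(\phi)|\lesssim\{\delta_0+\delta_\mu(\delta_C+\delta_A)\}\int|\phi| .
\]
\end{lemma}

\begin{proof}
Suppress $X$, and put $\rho=S_C/\tilde S_C$ and $\sigma=S_A/\tilde S_A$. Both are
absolutely continuous on $[0,\tau]$, and $\rho(0)=1$. By
Assumption~\ref{ass:cens}, $E(\Delta\mid X,A,Y)=S_C(A)$ and
\[
E\{d\tilde M_C(t)\mid X\}=S_A(f_C-S_C\tilde\lambda_C)\,dt=-S_A\tilde S_C\,\rho'\,dt .
\]
By \eqref{eq:measure}, $P\Gamma_D(\phi)=\int\phi\pi$, where
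\[
\pi(s)=E_X\left\{\rho(s)f_A(s)-\tilde f_A(s)\int_0^s\sigma\rho'\right\}.
\]
Integrate by parts, with $\rho-1$ as the antiderivative of $\rho'$. Since
$\sigma'=-(f_A-\sigma\tilde f_A)/\tilde S_A$, we obtain
\begin{equation}
\label{eq:identity}
\pi(s)-p_A(s)=E_X\left\{\zeta(s)-\tilde f_A(s)\int_0^s\frac{\zeta}{\tilde S_A}\right\},
\qquad \zeta=(\rho-1)(f_A-\sigma\tilde f_A).
\end{equation}
Here $|\rho-1|\lesssim\delta_C$. Also $|\sigma-1|\lesssim\delta_A$, because
$|S_A-\tilde S_A|\le T\delta_A$. Thus $|\zeta|\lesssim\delta_C\delta_A$ and
$|\pi-p_A|\lesssim\delta_C\delta_A$, which proves the first bound.

The definition of $\Gamma_N$, together with $\theta=E_X\mu$, now gives
$P\Gamma_R(\phi)=\int\phi\psi$, where
\begin{align*}
\psi&=(\tilde m-\theta)\pi
-\tilde p_AE_X\{(\tilde\mu-\mu)\rho f_A/\tilde f_A\}\\
&=(\tilde m-E_X\tilde\mu)\pi
+E_X\{(\tilde\mu-\mu)(\pi-\tilde p_A\rho f_A/\tilde f_A)\}.
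\end{align*}
On $I_n$ we have
$|\pi-\tilde p_A|\le|\pi-p_A|+|p_A-\tilde p_A|\lesssim\delta_A+\delta_0$ and
$|\rho f_A/\tilde f_A-1|\lesssim\delta_C+\delta_A$. The second bound follows.
\end{proof}

The requirement that two limits be correct enters only through the next display.
Two of the bounded errors $\delta_C,\delta_A,\delta_\mu$ are $o_p(1)$, so, with
maxima taken over the folds,
\begin{equation}
\label{eq:two}
\max\delta_C\delta_A=o_p(1),\qquad
\hat\varepsilon:=\max\delta_\mu(\delta_C+\delta_A)=o_p(1).
\end{equation}
By definition, also $\hat\varepsilon=O_p(\varepsilon_n)$. Let $\bar W$ be
$\tilde W$ evaluated at $\bar\eta$. Noting that $p_A(a)\ge c$, define
\[
Z(\phi)=(\mathbb P_n-P)\{\phi(U)\bar W\}/p_A(a).
\]

\begin{lemma}[Local averages]
\label{lem:local}
Assume conditions~\ref{c:bounds}--\ref{c:kernel}. Let $\ell\to0$,
$n\ell\to\infty$, and $[a-\ell,a+\ell]\subset I_n$. Let $\phi=[g_n]_\ell$, where
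the $g_n$ are deterministic, uniformly bounded, and zero outside $[-1,1]$. Then
$Z(\phi)=O_p\{(n\ell)^{-1/2}\}$ and
\begin{align}
\hat D(\phi)&=p_A(a)\int g_n+o_p(1),\label{eq:D}\\
\hat N(\phi)&=\hat D(\phi\theta)+p_A(a)Z(\phi)
+o_p\{(n\ell)^{-1/2}\}+O(\hat\varepsilon).\label{eq:N}
\end{align}
\end{lemma}

\begin{proof}
If a function $F$ of $O$ is determined by the training sample of fold $k$, then
$(\mathbb P_{n,k}-P)F$ has conditional second moment at most $(J/n)PF^2$. By
Chebyshev's inequality it is $O_p\{(n\ell)^{-1/2}\}$ when $PF^2=O_p(1/\ell)$, and
likewise with $o_p$ in both places. Condition~\ref{c:bounds} gives
\[
\int|\phi|\lesssim1,\qquad
P\{\Delta\phi(U)^2(1+|Y|)^2\}\lesssim\int\phi^2\lesssim1/\ell .
\]
Hence $\phi(U)\bar W$ and, by \eqref{eq:measure}, $\Gamma_D(\phi;\hat\eta_{-k})$
have second moments $O(1/\ell)$. This bounds $Z(\phi)$. With Lemma~\ref{lem:mean}
and \eqref{eq:two}, it also gives $\hat D(\phi)=\int\phi p_A+o_p(1)$, and
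\eqref{eq:D} follows from continuity of $p_A$ at $a$.

For \eqref{eq:N}, put $F_k=\Gamma_R(\phi;\hat\eta_{-k})-\phi(U)\bar W$, so that
\[
\hat N(\phi)-\hat D(\phi\theta)-p_A(a)Z(\phi)
=\frac1J\sum_{k=1}^J\{(\mathbb P_{n,k}-P)F_k+P\Gamma_R(\phi;\hat\eta_{-k})\}.
\]
By conditions~\ref{c:limits} and~\ref{c:marg}, all five fitted functions converge
uniformly on $I_n$ to the components of $\bar\eta$. They are bounded there, and
the denominators in $\tilde W$ are at least $c$. So \eqref{eq:measure} yields
$|F_k|\lesssim\omega_k\Delta|\phi(U)|(1+|Y|)+1$, where $\omega_k=o_p(1)$ is the
largest of the five uniform distances. Thus $PF_k^2=o_p(1/\ell)$, and the
centered terms are $o_p\{(n\ell)^{-1/2}\}$. By Lemma~\ref{lem:mean}, the means are
$O_p(n^{-1/2})+O(\hat\varepsilon)$.
\end{proof}

\subsection{Triple Robustness}

\begin{proof}[Proof of Theorem~\ref{thm:triple}]
We have $[g]_\ell\,\theta=[g\,\theta(a+\ell\,\cdot)]_\ell$. Lemma~\ref{lem:local},
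\eqref{eq:two}, and continuity of $\theta$ at $a$ therefore give
\begin{equation}
\label{eq:D1}
\hat D_1\xrightarrow{p}p_A(a)\operatorname{diag}(1,\nu_2),\qquad
\hat N_1\xrightarrow{p}p_A(a)\theta(a)e_1 .
\end{equation}
The limiting matrix is invertible, so
$e_1^\top\hat D_1^{-1}\hat N_1\xrightarrow{p}\theta(a)$.
\end{proof}

\subsection{Convergence Rate and Asymptotic Normality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\mathcal R_\ell$ for any term of order
$o_p\{\ell^2+(n\ell)^{-1/2}\}+O_p(\varepsilon_n)$. By Taylor's theorem,
\[
\theta(a+\ell u)=z_2(u)^\top\beta_\ell+\ell^2w_n(u),\qquad
\beta_\ell=\bigl(\theta(a),\,\ell\theta'(a),\,\tfrac12\ell^2\theta''(a)\bigr)^\top,
\]
with $\sup_{|u|\le1}|w_n(u)|\to0$. Let $g$ be bounded and zero outside $[-1,1]$.
Then $\hat D([gw_n]_\ell)=o_p(1)$ by \eqref{eq:D}, and \eqref{eq:N} becomes
\begin{equation}
\label{eq:master}
\hat N([g]_\ell)=\hat D([gz_2^\top]_\ell)\,\beta_\ell
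+p_A(a)Z([g]_\ell)+\mathcal R_\ell .
\end{equation}

Take $g=Kz_1$ and $\ell=h$, with $\hat B$ and $\hat\nu$ as in
Section~\ref{sec:db}. The matrix multiplying $\beta_h$ is the block matrix
$(\hat D_1,\hat B)$, so $e_1^\top\hat D_1^{-1}$ maps it exactly to
$(1,0,\hat\nu)$. For the other terms, use
$e_1^\top\hat D_1^{-1}=e_1^\top/p_A(a)+o_p(1)$ from \eqref{eq:D1}. This gives
\begin{equation}
\label{eq:linear}
\hat\theta_h(a)=\theta(a)+\tfrac12h^2\hat\nu\,\theta''(a)+Z([K]_h)+\mathcal R_h .
\end{equation}
By \eqref{eq:D}, $\hat\nu\xrightarrow{p}\nu_2$, and the rate follows.

Under condition~\ref{c:rates}, both $\mathcal R_h$ and $h^2(\hat\nu-\nu_2)$ are
$o_p\{(nh)^{-1/2}\}$. It remains to find the limit of $\sqrt{nh}\,Z(\phi_n)$ for
$\phi_n=[K]_h$. We use only that $\phi_n$ vanishes outside $I_n$ and satisfies
\begin{equation}
\label{eq:weights}
|\phi_n|\lesssim1/h,\qquad \int|\phi_n|\lesssim1,\qquad
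h\int\phi_n^2\longrightarrow\Lambda,
\end{equation}
here with $\Lambda=\int K^2$. Put $\xi_n=\sqrt h\,\phi_n(U)\bar W$. Since
$E(\bar W^2\mid A=t)=v(t)$, condition~\ref{c:moments} gives
\begin{equation}
\label{eq:lyapunov}
\begin{gathered}
|P\xi_n|\lesssim\sqrt h,\qquad
P\xi_n^2=h\int\phi_n^2\,vp_A\longrightarrow\Lambda v(a)p_A(a),\\
n^{-\gamma/2}P|\xi_n|^{2+\gamma}\lesssim(nh)^{-\gamma/2}\longrightarrow0 .
\end{gathered}
\end{equation}
Lyapunov's central limit theorem states that, for random vectors $\xi_n(O)$ with
covariance tending to $\Sigma$ and $n^{-\gamma/2}P\|\xi_n\|^{2+\gamma}\to0$, one
has $\sqrt n(\mathbb P_n-P)\xi_n\xrightarrow{d}\mathcal N(0,\Sigma)$
\citep[a special case of][Proposition~2.27]{vaart1998}. Hence
$\sqrt{nh}\,Z(\phi_n)\xrightarrow{d}\mathcal N\{0,\Lambda v(a)/p_A(a)\}$.
\end{proof}

\section{Debiased Multiply Robust Method}

\begin{proof}[Proof of Theorem~\ref{thm:db}]
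The ratio $\kappa_n=h/b$ is bounded, so $nb\to\infty$ and Lemma~\ref{lem:local}
applies with $\ell=b$. Thus $\hat D_2\xrightarrow{p}p_A(a)Q$, where
$Q=\int Kz_2z_2^\top$ is positive definite because $K$ is a density. By symmetry
of $K$, $(-\nu_2,0,1)Q=(\nu_4-\nu_2^2)e_3^\top$, and so $e_3^\top Q^{-1}Kz_2=L$.
Take $g=Kz_2$ and $\ell=b$ in \eqref{eq:master}, and multiply by
$e_3^\top\hat D_2^{-1}$:
\[
\tfrac12b^2\hat\theta''(a)=\tfrac12b^2\theta''(a)+Z([L]_b)+\mathcal R_b .
\]
Subtract $\kappa_n^2\hat\nu$ times this equation from \eqref{eq:linear}. The terms
in $\theta''(a)$ cancel exactly. Since $\kappa_n^2b^2=h^2$,
$\kappa_n^2(nb)^{-1/2}=\kappa_n^{5/2}(nh)^{-1/2}$, and
$\hat\nu\xrightarrow{p}\nu_2$, we obtain
\[
\hat\theta_{\mathrm{DB}}(a)-\theta(a)=Z(\phi_n)+\mathcal R_h,\qquad
\phi_n=[K]_h-\nu_2\kappa_n^2[L]_b,
\]
with $Z(\phi_n)=O_p\{(nh)^{-1/2}\}$. This proves the rate, because an $o_p(h^2)$
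term is bounded by a deterministic $o(h^2)$ sequence with probability tending to
one.

The function $\phi_n$ satisfies the two bounds in \eqref{eq:weights}, and
\[
h\int\phi_n^2=\int K^2-2\nu_2\kappa_n^3\int K(u)L(\kappa_nu)\,du
+\nu_2^2\kappa_n^5\int L^2 .
\]
By dominated convergence this tends to
$\Lambda=\int\{K(u)-\nu_2\kappa^3L(\kappa u)\}^2du$, also when $\kappa=0$. The
normal limit therefore follows from \eqref{eq:lyapunov} as before.

Finally, the windows around distinct points are eventually disjoint. The
corresponding variables $\xi_n$ then have product zero and covariance $O(h)$.
Applying the central limit theorem to the vector of these variables proves the
joint statement.
\end{proof}

\end{document}
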